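\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\calB{{\mathcal B}} \def\calE{{\mathcal E}} \def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}} \def\calK{{\mathcal K}}
\def\dbN{{\mathbb N}} \def\dbR{{\mathbb R}} \def\dbZ{{\mathbb Z}}
\def\grC{{\mathfrak C}} \def\grM{{\mathfrak M}} \def\grm{{\mathfrak m}} \def\grS{{\mathfrak S}}
\def\eps{\varepsilon} \def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title{Sums of powers of almost equal primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wei and Wooley on the Waring--Goldbach problem with almost
equal summands, in the following stronger form. Let $k\ge 2$, $s>k(k+1)$ and $\eps>0$. Then every
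large integer $n$ in the appropriate residue class is a sum of $s$ $k$th powers of primes lying within
$X^{19/24+\eps}$ of $X=(n/s)^{1/k}$. The major arcs have logarithmic height, and the primes enter only
through Vaughan's identity and Huxley's prime number theorem for progressions.
\end{abstract}
\maketitle

\section{Introduction}
Sums of $k$th powers of large primes are subject to a congruence obstruction. Let $p^{\nu(p)}$ be the
exact power of the prime $p$ dividing $k$. Write $R=R(k)$ for the product of $p^{\nu(p)+1}$ over the
primes with $(p-1)|k$, multiplied by $2$ if $k$ is even. The $k$th power of a large prime is congruent
to $1$ modulo $R$, so the equation
\begin{equation}\label{1.1}
p_1^k+\dots+p_s^k=n
\end{equation}
can be solved in large primes only when $n\equiv s\pmod R$. Hua (see \cite{Hua}) proved that all large
$n$ in this class are represented once $s>2^k$. Our concern is with solutions in which every $p_j$ is
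close to $X=(n/s)^{1/k}$. Let us call the exponent $\theta$ \emph{attainable} for $k$ and $s$ if, for
each $\eps>0$ and all large $n\equiv s\pmod R$, there is a solution with $|p_j-X|\le X^{\theta+\eps}$
for every $j$.

Squares were treated first, beginning with Liu and Zhan \cite{LZ}, and Kumchev and Li \cite{KLi}
attained $\frac{19}{24}$ for $k=2$ and $s\ge 17$. Exponents bounded away from $1$ uniformly in $k$ are
due to Wei and Wooley. Their main theorem \cite[Theorem 1.1]{WW} asserts that $\theta_k$ is attainable
for $s>2t_k$, where
\begin{equation}\label{1.2}
t_k=\begin{cases}3,&k=2,\\ k(k-1),&k\ge 3,\end{cases}\qquad
\theta_k=\begin{cases}19/24,&k=2,\\ 4/5,&k=3,\\ 5/6,&k\ge 4.\end{cases}
\end{equation}
Huang \cite{Huang} replaced $\theta_k$ by $\frac{19}{24}$ for all $k$, and Kumchev and Liu \cite{KLiu}
attained $\frac{31}{40}$ for $s>k(k+1)$. Matom\"aki and Shao \cite{MS} reached $\frac23$ for
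$s\ge k(k+1)+3$, and Zhang \cite{Zhang} extended this to $s>k(k+1)$. Salmensuu \cite{Sal} has still
smaller exponents, such as $\frac{11}{20}$ for $k\ge 4$ and $s>k(k+1)$.

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{theorem1.1}
Let $k\ge 2$ and $s>k(k+1)$ be integers, and let $\eps>0$. For every sufficiently large
$n\equiv s\pmod R$, there are primes $p_1,\dots,p_s$ satisfying \eqref{1.1} and
$$|p_j-X|\le X^{19/24+\eps}\quad (1\le j\le s),\qquad \text{where }X=(n/s)^{1/k}.$$
\end{theorem}

Since $2t_k\ge k(k+1)$ and $\theta_k\ge\frac{19}{24}$, this contains every case of
\cite[Theorem 1.1]{WW}. The statement is not new, but the earlier proofs need much more apparatus. In
\cite{WW,Huang,KLiu} the mean value estimate loses a factor $X^\eps$, and so the major arcs must have
denominators as large as a power of $X$. These arcs are analysed with Dirichlet characters, the mean
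value theorem of Choi and Kumchev \cite{CK}, and an iteration over conductors. In \cite{MS,Zhang} the
major arcs are small, but the minor arc bound goes through Heath-Brown's identity, the approximation of
polynomial phases by $m^{it}$, and the Dirichlet polynomial estimates of Baker, Harman and Pintz
\cite{BHP}. The proof in \cite{Sal} uses sieves, transference and the arithmetic regularity lemma. In the
later papers these tools buy shorter intervals. For Theorem \ref{theorem1.1} we can do without all of
them.

The argument is set out in \S2 and has three steps. In \S3 we reduce the loss in the mean value estimate
to a power of $\log X$, using no property of the primes. A logarithmic saving on the minor arcs is then
enough. In \S4 we show that such a saving holds unless $\alpha=a/q+\beta$, with both $q$ and
$X^{k-2}Y^2|\beta|$ bounded by a power of $\log X$, where $2Y$ is the length of the interval. Here the
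sums of types I and II are handled together, by one application of Lagrange interpolation. For the
remaining $\alpha$, the phase $\beta p^k$ is nearly constant on intervals slightly shorter than $Y^2/X$.
This length exceeds $X^{7/12}$ precisely when $Y>X^{19/24}$, so in \S5 Huxley's theorem evaluates the
exponential sum directly.

Several of the ideas are borrowed. Lemma \ref{lemma3.1} is Daemen's binomial descent \cite{Dae}, which we
reprove. The removal of $X^\eps$ is the Tomas--Stein argument, introduced in the arithmetic setting by
Bourgain \cite{Bou}. Versions of it have been applied to this problem in \cite{Sal} and, following Zhao
\cite{Zhao}, in \cite{Zhang}. The closest earlier work is \cite{MS}, from which we take the descent in
Lemma \ref{lemma3.2} and the plan of treating bilinear sums by an inverse form of Weyl's inequality. The
relation between $\frac{19}{24}$ and $\frac7{12}$ already governs the small moduli in \cite[\S8]{WW}.
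Our contribution is the short treatment in \S4, and the observation that these pieces make up a complete
proof. Apart from textbook material, we quote Vinogradov's mean value theorem, the inverse form of Weyl's
inequality, Huxley's theorem, and Hua's results on the singular series. Each is stated where it is needed.

We write $e(z)=e^{2\pi iz}$ and $L=\log X$, and $\|z\|$ is the distance from $z$ to $\dbZ$. The divisor
function is $\tau$, and $d\sim N$ means $N<d\le 2N$. Implicit constants may depend on the fixed
parameters $k,s,\theta,\eps,u,A,B$, and $X$ is always large in terms of these.

\section{Outline of the method}
Fix $k\ge 2$, $s>k(k+1)$ and $\frac{19}{24}<\theta<1$. Put
$$X=(n/s)^{1/k},\qquad Y=X^\theta,\qquad Z=X^{k-1}Y,\qquad \calI=(X-Y,X+Y],$$
and define
$$f(\alpha)=\sum_{p\in\calI}(\log p)e(\alpha p^k),\qquad
\rho(n)=\int_0^1f(\alpha)^se(-n\alpha)\d\alpha .$$
Then $\rho(n)$ is a weighted count of the solutions of \eqref{1.1} with all $p_j\in\calI$, and it
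suffices to prove that $\rho(n)>0$ for large $n\equiv s\pmod R$.

Given a fixed $B\ge 1$, let $Q=L^B$. The set $\grM$ of major arcs consists of those $\alpha\in[0,1)$ with
$\|\alpha-a/q\|\le Q/Z$ for some coprime integers $1\le a\le q\le Q$. These arcs are disjoint. We put
$\grm=[0,1)\setminus\grM$. The main term is built from
$$v(\beta)=\int_{\calI}e(\beta z^k)\d z\qquad\text{and}\qquad
S(q,a)=\sum_{\substack{1\le b\le q\\(b,q)=1}}e(ab^k/q).$$
Integration by parts gives
\begin{equation}\label{2.1}
v(\beta)\ll Y(1+Z|\beta|)^{-1}.
\end{equation}
The singular series is the classical one,
\begin{equation}\label{2.2}
\grS(n)=\sum_{q=1}^\infty\varphi(q)^{-s}\sum_{\substack{1\le a\le q\\(a,q)=1}}S(q,a)^se(-na/q).
\end{equation}
Hua \cite[Chapter VIII, Lemma 8.5 and Theorem 12]{Hua} showed that $S(q,a)\ll q^{1/2+\eps}$ for
$(a,q)=1$, and that $\grS(n)\gg 1$ when $s\ge 3k+1$ and $n\equiv s\pmod R$. In our range
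$s\ge 3k+1\ge 7$. In particular, the $q$th term of \eqref{2.2} is $O(q^{-2})$, uniformly in $n$.

The theorem rests on three propositions.

\begin{proposition}\label{prop2.1}
There is a number $\grC=\grC(k,s)>0$ such that, for each fixed $B\ge 1$,
$$\int_\grM f(\alpha)^se(-n\alpha)\d\alpha=(\grC\,\grS(n)+o(1))Y^sZ^{-1}.$$
\end{proposition}

\begin{proposition}\label{prop2.2}
For each real $u>k(k+1)$, one has
$$\int_0^1|f(\alpha)|^u\d\alpha\ll L^{u+3}Y^uZ^{-1}.$$
\end{proposition}

\begin{proposition}\label{prop2.3}
For each $A>0$ there is a choice of $B\ge 1$ for which $|f(\alpha)|\le YL^{-A}$ throughout $\grm$.
\end{proposition}

To deduce Theorem \ref{theorem1.1}, take $A=2s+7$, the corresponding $B$, and $u=s-\frac12$. Then
$$\int_\grm|f(\alpha)|^s\d\alpha\ll(YL^{-A})^{1/2}L^{s+5/2}Y^{s-1/2}Z^{-1}=L^{-1}Y^sZ^{-1}.$$
Hence $\rho(n)=(\grC\,\grS(n)+o(1))Y^sZ^{-1}$, which is positive for all large $n\equiv s\pmod R$.

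\section{Mean value estimates}
In this section we prove Proposition \ref{prop2.2}. Let $J_{t,k}(H)$ count the integers
$1\le y_1,\dots,y_{2t}\le H$ for which all of the quantities
\begin{equation}\label{3.1}
h_j=\sum_{i=1}^t(y_i^j-y_{t+i}^j)\qquad(1\le j\le k)
\end{equation}
vanish. Vinogradov's mean value theorem \cite{BDG,Woo} states that
\begin{equation}\label{3.2}
J_{t,k}(H)\ll H^{2t-k(k+1)/2+\eps}\qquad\text{for fixed $t\ge k(k+1)/2$.}
\end{equation}

\begin{lemma}\label{lemma3.1}
For each fixed $t\in\dbN$, one has
$$\int_0^1|f(\alpha)|^{2t}\d\alpha\ll L^{2t}Y^{k(k+1)/2}Z^{-1}J_{t,k}(3Y).$$
\end{lemma}

\begin{proof}
Write the integers in $\calI$ as $x+y$, with $x=\lfloor X-Y\rfloor$ and $1\le y\le 3Y$. By orthogonality,
the integral is at most $(2L)^{2t}$ times the number of $y_1,\dots,y_{2t}$ for which the quantities
\eqref{3.1} satisfy
$$\sum_{j=1}^k\binom kjx^{k-j}h_j=0.$$
Choose $h_k,h_{k-1},\dots,h_2$ in turn. At each stage, reduction modulo $x^{k-j+1}$ determines
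$\binom kjh_j$ modulo $x$. As $h_j\ll Y^j$ and $Y^2>X$, there are $O(Y^j/X)$ choices for $h_j$. Finally
$h_1$ is determined. This leaves $O(Y^{k(k+1)/2}Z^{-1})$ vectors $(h_1,\dots,h_k)$. By orthogonality and
the triangle inequality, each arises at most $J_{t,k}(3Y)$ times.
\end{proof}

We shall use Weyl's inequality in the following inverse form (see \cite[Proposition 4.3]{GT}, or
\cite[Lemma 3.1]{MS} for this formulation). Suppose that $D,H\ge 3$, and that
$$\Bigl|\sum_{y\in\calJ}e(\alpha_1y+\dots+\alpha_ky^k)\Bigr|\ge H/D$$
for an interval $\calJ\subseteq(0,H]$. Then there is a natural number $q_0\le D^{C_0}$ with
$\|q_0\alpha_j\|\le D^{C_0}H^{-j}$ for $1\le j\le k$, where $C_0$ depends only on $k$.

\begin{lemma}\label{lemma3.2}
There is a constant $C_1=C_1(k)\ge 1$ with the following property. Let $x\in\dbN$ and $D,H\ge 3$ satisfy
$2D^{C_1}x\le H^2$. Suppose that $\gamma\in\dbR$, and that
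$|\sum_{m\in\calJ}e(\gamma m^k)|\ge H/D$ for an interval $\calJ\subseteq(x,x+H]$. Then there is a
natural number $q\le D^{C_1}$ with $\|q\gamma\|\le D^{C_1}x^{1-k}H^{-1}$.
\end{lemma}

\begin{proof}
Put $m=x+y$, apply the result just quoted with $\alpha_j=\binom kjx^{k-j}\gamma$, and let $q=k!\,q_0$.
For a suitable $C_1$ we obtain $q\le D^{C_1}$ and $\|qx^{k-j}\gamma\|\le D^{C_1}H^{-j}$ for
$1\le j\le k$. When $j\ge 2$ this bound is at most $1/(2x)$, so that
$\|qx^{k-j+1}\gamma\|=x\|qx^{k-j}\gamma\|$. Therefore
$x^{k-1}\|q\gamma\|=\|qx^{k-1}\gamma\|\le D^{C_1}H^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.2}]
Suppose first that $k=2$. With $a=y_1-y_3$ and $b=y_2-y_3$, one has
$$3(y_1^2+y_2^2+y_3^2)-(y_1+y_2+y_3)^2=2(a^2-ab+b^2).$$
A solution counted by $J_{3,2}(3Y)$ is thus determined by $y_3$ and two representations of one integer
$l\le 27Y^2$ by the form $a^2-ab+b^2$. A positive $l$ has at most $6\tau(l)$ such representations, so
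$$J_{3,2}(3Y)\ll Y\sum_{l\le 27Y^2}\tau(l)^2\ll Y^3L^3.$$
Lemma \ref{lemma3.1} with $t=3$ and the trivial bound $f\ll YL$ now give the proposition.

Next let $k\ge 3$, so that $u>4k$. Fix $\sigma>0$ so small that $(3X^{3\sigma})^{C_1}\le X^{1/4}$ for
large $X$. Put $F(\alpha)=\sum_{m\in\calI}e(\alpha m^k)$ and $g=f/L$, and define subsets of $\dbR/\dbZ$
by
$$\calE=\{\alpha:|F(\alpha)|>YX^{-3\sigma}\},\qquad \calB=\{\alpha:|g(\alpha)|>YX^{-\sigma}\}.$$
Apply Lemma \ref{lemma3.2} with $x=\lfloor X-Y\rfloor$, $H=3Y$ and $D=3X^{3\sigma}$. It shows that each
$\alpha\in\calE$ has the form $a/q+\beta$, with $(a,q)=1$ and $q(1+Z|\beta|)\ll X^{1/4}$. Comparing the
sum over each residue class modulo $q$ with an integral, we find that
$$F(\alpha)=q^{-1}v(\beta)\sum_{b=1}^qe(ab^k/q)+O\bigl(q(1+Z|\beta|)\bigr).$$
The error is $o(|F(\alpha)|)$, and the complete sum is $O(q^{1-1/k})$ by \cite[Theorem 4.2]{Vau}. Hence
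$F(\alpha)\ll q^{-1/k}|v(\beta)|$ on $\calE$, and \eqref{2.1} yields
\begin{equation}\label{3.3}
\int_\calE|F(\alpha)|^{u/2}\d\alpha\ll Y^{u/2}Z^{-1}\sum_{q=1}^\infty q^{1-u/(2k)}\ll Y^{u/2}Z^{-1}.
\end{equation}

Let $T=\int_\calB|g|^u$, and let $G$ equal $|g|^{u-2}\overline g$ on $\calB$ and $0$ elsewhere. Then
$T=\int_0^1gG$. The coefficients of $g$ are bounded, so Cauchy's inequality gives
$$T^2\ll Y\sum_{m\in\calI}\Bigl|\int_0^1G(\alpha)e(\alpha m^k)\d\alpha\Bigr|^2
\le Y\int_0^1\!\!\int_0^1|G(\alpha)G(\alpha')F(\alpha-\alpha')|\d\alpha\d\alpha'.$$
Since $\int_0^1|G|\le X^\sigma T/Y$, the pairs with $\alpha-\alpha'\notin\calE$ contribute at most
$X^{-\sigma}T^2$ to the right side. By Young's convolution inequality and \eqref{3.3}, the other pairs
contribute at most
$$Y\Bigl(\int_\calE|F|^{u/2}\Bigr)^{2/u}\Bigl(\int_0^1|G|^{u/(u-1)}\Bigr)^{2-2/u}
\ll Y^2Z^{-2/u}T^{2-2/u}.$$
It follows that $T\ll Y^uZ^{-1}$. Finally, take $t=k(k+1)/2$. By Lemma \ref{lemma3.1} and \eqref{3.2},
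with $\eps$ small,
$$\int_{[0,1)\setminus\calB}|g|^u\le(YX^{-\sigma})^{u-2t}\int_0^1|g|^{2t}
\ll X^{\eps-\sigma(u-2t)}Y^uZ^{-1}\ll Y^uZ^{-1}.$$
Adding the two bounds completes the proof.
\end{proof}

Any $t<u/2$ for which \eqref{3.2} holds would serve in the last step. For $s>2t_k$ one may therefore take
$t=t_k$, and our proof of the theorem of Wei and Wooley needs no stronger form of \eqref{3.2} than theirs.

\section{Estimates of Weyl type}
We now locate the points at which $f$ is large. The first lemma is an analogue for monomials of the
recurrence lemma \cite[Lemma 4.5]{GT}. We prove it by divided differences, a device familiar from the
counting of integer points near curves.

\begin{lemma}\label{lemma4.1}
There is a constant $C_2=C_2(k)$ with the following property. Let $D\ge 3$, $K\ge D^{C_2}$ and $N,\eta>0$
satisfy $\eta N^{k-1}K\le D^2$. Let $\gamma\in\dbR$ and $w\in\dbZ$, and suppose that some interval of
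length $K$ contains at least $K/D$ integers $d\sim N$ with $\|\gamma(d^k-w)\|\le\eta$. Then there is a
natural number $r\le D^{C_2}$ with
$$\|r\gamma\|\le D^{C_2}\eta N^{1-k}K^{-1}.$$
\end{lemma}

\begin{proof}
Call these integers $d$ good. By the pigeonhole principle, whenever $0<h\le K$ there is an interval of
length $h$ containing at least $h/(2D)$ good integers. We use this twice.

First take $h=2(k+1)D$. We obtain good integers $d_0<\dots<d_k$ for which
$$r=\prod_{i<j}(d_j-d_i)\ll D^{k(k+1)/2}.$$
Comparing leading coefficients in Lagrange's interpolation formula for $z^k-w$ gives
$$\sum_{i=0}^k(d_i^k-w)\prod_{j\ne i}(d_i-d_j)^{-1}=1.$$
Thus $r$ is a linear combination of the numbers $d_i^k-w$, with integer coefficients of modulus at most
$r$. Hence $\|r\gamma\|\le(k+1)r\eta$.

Next take $h=K/(2^kk(k+1)rD^2)$, which is at least $4D$ when $C_2$ is large. We obtain good integers
$d<d'$ with $h/(4D)\le d'-d\le h$. The integer $\Delta=(d')^k-d^k$ satisfies $\|\gamma\Delta\|\le 2\eta$
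and
$$\Delta\|r\gamma\|\le k(2N)^{k-1}h\cdot(k+1)r\eta\le\tfrac12.$$
Therefore $\Delta\|r\gamma\|=\|r\gamma\Delta\|\le 2r\eta$. As $\Delta\ge N^{k-1}h/(4D)$, we conclude that
$\|r\gamma\|\ll r^2D^3\eta N^{1-k}K^{-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma4.2}
For each $A>0$ there is a $B_0>0$ such that, whenever $|f(\alpha)|>YL^{-A}$, some natural number
$q\le L^{B_0}$ satisfies $\|q\alpha\|\le L^{B_0}X^{2-k}Y^{-2}$.
\end{lemma}

\begin{proof}
In this proof $V\lessapprox W$ means that $V\le L^cW$ for some $c$ depending only on $A$ and $k$. Put
$U=X^{1/4}$. For $l\in\calI$, Vaughan's identity (see \cite[\S3.1]{Vau}) reads
$$\Lambda(l)=\sum_{\substack{dm=l\\d\le U}}\mu(d)\log m-\sum_{\substack{dm=l\\d\le U^2}}\lambda_0(d)
-\sum_{\substack{dm=l\\d,m>U}}\lambda_1(d)\Lambda(m),$$
where $|\lambda_0(d)|\le\log d$ and $|\lambda_1(d)|\le\tau(d)$. Split the second sum at $d=U$ and the
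third at $d=X^{1/2}$. In the part with $d>X^{1/2}$ one has $m<2X^{1/2}$, and there we exchange the names
of the variables. Higher powers of primes contribute $O(X^{1/2}L)$. Apart from this error, a dyadic
dissection expresses $f(\alpha)$ as a sum of $O(L)$ terms
$$S=\sum_{d\sim N}b_d\sum_{m:\,dm\in\calI}a_me(\alpha d^km^k),\qquad a_m\ll L\tau(m),\quad
b_d\ll L\tau(d),$$
each of one of two types:
\begin{enumerate}
\item[(I)] $\frac12\le N\le X^{1/4}$, and $a_m$ is identically $1$ or identically $\log m$;
\item[(II)] $X^{1/4}\le N\le 2X^{1/2}$.
\end{enumerate}
Fix one of these terms with $|S|\gtrapprox Y$. Put $M=X/N$ and $H=Y/N$, and let $K=N$ for type I and
$K=10NY/X$ for type II. We claim that
\begin{equation}\label{4.1}
\sum_{\substack{d\sim N\\ d\in\calK}}\Bigl|\sum_{m\in\calJ_d}e\bigl(\alpha(d^k-w)m^k\bigr)\Bigr|
\gtrapprox HK
\end{equation}
for some integer $w$, some interval $\calK$ of length $K$, and some intervals
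$\calJ_d\subseteq d^{-1}\calI$.

For type I this follows by partial summation, with $w=0$. For type II, put
$$W(d,d')=\Bigl|\sum_{m:\,dm,d'm\in\calI}e\bigl(\alpha(d^k-(d')^k)m^k\bigr)\Bigr|.$$
We apply Cauchy's inequality to the sum over $m\le 2M$, and then use
$2|b_db_{d'}|\le|b_d|^2+|b_{d'}|^2$ and the symmetry of $W$. In view of the mean square bound for $\tau$,
this gives
$$Y^2\lessapprox M\sum_{d'\sim N}|b_{d'}|^2\sum_{d\sim N}W(d,d')
\lessapprox X\max_{d'\sim N}\sum_{d\sim N}W(d,d').$$
Now $W(d,d')=0$ unless $|d-d'|\le 5NY/X$, and $HK=10Y^2/X$. So \eqref{4.1} holds with $w=(d')^k$, where
$d'$ attains the maximum.

From here the two types are treated together. In both cases one has
\begin{equation}\label{4.2}
H^2/M\gg X^{1/12},\qquad N\ll M,\qquad K\ll H,\qquad HK\ge Y^2/X.
\end{equation}
There are $O(K)$ inner sums in \eqref{4.1}, each of size $O(H)$. Hence $\gtrapprox K$ of them have size
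$\gtrapprox H$. To each of these we apply Lemma \ref{lemma3.2}, with
$x=\lfloor(X-Y)/d\rfloor\asymp M$ and with $3H$ in place of $H$, as the first bound in \eqref{4.2}
permits. We then select the most frequent value of $q$. If $D$ is a sufficiently large fixed power of $L$,
we obtain a single $q\le D$, and at least $K/D$ integers $d\sim N$ in $\calK$, with
\begin{equation}\label{4.3}
\|q\alpha(d^k-w)\|\le\eta,\qquad\text{where }\eta=DM^{1-k}H^{-1}.
\end{equation}
By \eqref{4.2} we have $\eta N^{k-1}K\ll D$, so that $\eta N^{k-1}K\le D^2$. If $K\ge D^{C_2}$, then Lemma
\ref{lemma4.1} supplies $r\lessapprox 1$ with
$$\|rq\alpha\|\lessapprox(MN)^{1-k}(HK)^{-1}\le X^{2-k}Y^{-2},$$
as required. If $K<D^{C_2}$, then the sum is of type I, because $K\ge X^{1/24}$ for type II. Thus $w=0$ and
$N\lessapprox 1$. Any $d\sim N$ satisfying \eqref{4.3} then has $qd^k\lessapprox 1$ and
$\|qd^k\alpha\|\le DN^kZ^{-1}\lessapprox X^{2-k}Y^{-2}$, which again suffices.
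\end{proof}

\section{The major arc analysis}
It remains to prove Propositions \ref{prop2.1} and \ref{prop2.3}. We use Huxley's prime number theorem
\cite{Hux} in its standard form for progressions, which is contained, for example, in \cite{PPS}. Fix
$\frac7{12}<\kappa<1$ and $A>0$. Then
\begin{equation}\label{5.1}
\sum_{\substack{x<p\le x+h\\p\equiv b\ ({\rm mod}\ q)}}\log p=\frac h{\varphi(q)}+O(X^\kappa L^{-A}),
\end{equation}
uniformly for $X/2\le x\le 2X$, $0<h\le X^\kappa$, $q\le L^A$ and $(b,q)=1$.

\begin{lemma}\label{lemma5.1}
Fix $A,B>0$. If $a\in\dbZ$, $q\le L^B$ and $|\beta|\le L^BX^{2-k}Y^{-2}$, then
$$f(a/q+\beta)=\varphi(q)^{-1}S(q,a)v(\beta)+O(YL^{-A}).$$
\end{lemma}

\begin{proof}
Since $\theta>\frac{19}{24}$, we may fix $\kappa$ with $\frac7{12}<\kappa<2\theta-1$. Partition $\calI$
into $O(YX^{-\kappa})$ intervals $(x,x+h]$ with $h\le X^\kappa$. On each of them $\beta z^k$ varies by
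$O(L^BX^{\kappa+1-2\theta})$, which is bounded by a fixed negative power of $X$. We replace
$e(\beta p^k)$ by $e(\beta x^k)$, sort the primes into reduced classes modulo $q$, and apply \eqref{5.1}
with $A+B$ in place of $A$. The primes in $(x,x+h]$ are then seen to contribute
$$\frac{S(q,a)}{\varphi(q)}he(\beta x^k)+O(X^\kappa L^{-A})
=\frac{S(q,a)}{\varphi(q)}\int_x^{x+h}e(\beta z^k)\d z+O(X^\kappa L^{-A}).$$
Summing over the intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.3}]
Suppose that $|f(\alpha)|>YL^{-A}$. By Lemma \ref{lemma4.2} we have $\alpha=a/q+\beta$, with $(a,q)=1$,
$q\le L^{B_0}$ and $|\beta|\le L^{B_0}X^{2-k}Y^{-2}$. Lemma \ref{lemma5.1}, with $A+1$ in place of $A$,
shows that $|v(\beta)|\gg YL^{-A}$. By \eqref{2.1} this forces $\beta\ll L^A/Z$. Hence $\alpha\in\grM$
if we take $B=\max\{B_0,A+1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.1}]
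As $Z^{-1}\le X^{2-k}Y^{-2}$, Lemma \ref{lemma5.1} applies throughout $\grM$, with error $O(YQ^{-4})$.
The measure of $\grM$ is $O(Q^3/Z)$, and the terms of \eqref{2.2} with $q>Q$ sum to $O(Q^{-1})$. Thus
$$\int_\grM f(\alpha)^se(-n\alpha)\d\alpha
=\bigl(\grS(n)+O(Q^{-1})\bigr)\int_{-Q/Z}^{Q/Z}v(\beta)^se(-n\beta)\d\beta+O\Bigl(\frac{Y^s}{QZ}\Bigr).$$
Substitute $\beta=\xi/(kZ)$, and put $z=X+Yy$ in the definition of $v$. Since $n=sX^k$, the integral on
the right becomes
$$\frac{Y^s}{kZ}\int_{-kQ}^{kQ}V(\xi)^s\d\xi,\qquad\text{where}\quad
V(\xi)=\int_{-1}^1e\Bigl(\xi\,\frac{(X+Yy)^k-X^k}{kZ}\Bigr)\d y.$$
For fixed $\xi$ we have $V(\xi)\to\int_{-1}^1e(\xi y)\d y$ as $n\to\infty$, because $Y/X\to 0$. Also
$V(\xi)\ll(1+|\xi|)^{-1}$ by \eqref{2.1}. By dominated convergence and Fourier inversion, the integral
over $\xi$ tends to the value at $0$ of the $s$-fold convolution of the indicator function of $[-1,1]$.
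This value is positive, and we denote it by $k\grC$. Since $\grS(n)\ll 1$, the proposition follows, and
with it Theorem \ref{theorem1.1}.
\end{proof}

\end{document}
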